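\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{algorithm}{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\argmin}{argmin}

\title{Second-order convergence analysis of exact block coordinate minimization on analytic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

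\begin{abstract}
We study exact block coordinate minimization, a scheme that includes alternating least squares (ALS), the higher-order power method (HOPM) and the Mixing method. Each update discards the old value of a block, so the iteration map has a singular Jacobian everywhere and the usual proof of saddle avoidance does not apply. Existing guarantees require a damped update, or two blocks and a rank condition. We remove these requirements for analytic costs: if the block subproblems have unique nondegenerate solutions that vary continuously, then strict saddle points attract only a null set of starting points. This holds for any number of blocks, in cyclic or randomly reshuffled order. The proof rests on the stabilization of the generic rank along the iteration. For multi-affine costs on spheres, the damped and exact updates differ only in a normal vector, as in the transformed gradient projection framework of Ding, Li and Zhang. As consequences of the main result, HOPM converges to a second-order stationary point from almost every start for every nonzero real tensor, and randomly initialized ALS solves Gaussian matrix sensing at every rank with the optimal order of measurements. For generic costs and the usual factorization rank, the reshuffled Mixing method solves its semidefinite program without a stepsize. Two examples show that the main result fails for $C^\infty$ costs, and for polynomial costs whose block minimizers jump.
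\end{abstract}

\section{Introduction}

\subsection{Problem formulation}

Low-rank approximation, latent variable estimation and low-rank semidefinite programming lead to cost functions that are hard to minimize jointly but easy to minimize in one group of variables at a time. Let $\M_1,\dots,\M_d$ be connected real analytic submanifolds of Euclidean spaces, such as vector spaces, spheres or Grassmann manifolds. We consider
\begin{equation}\label{eq:problem}
\min_{x\in\M} f(x),\qquad x=(x_1,\dots,x_d)\in\M=\M_1\times\dots\times\M_d,
\end{equation}
where $f$ is real analytic. \emph{Block coordinate minimization} (BCM) visits the blocks in turn and sets
\begin{equation}\label{eq:update}
x_i\leftarrow\argmin_{y\in\M_i}h_i(y;x),\qquad h_i(y;x)=f(y,x_{-i})+\frac s2\|y-x_i\|^2 .
\end{equation}
Here $x_{-i}$ collects the other blocks, and $s\ge0$ is a fixed \emph{shift}. Our main interest is the \emph{exact} method, $s=0$.

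The first-order theory is well developed. Powell's examples \cite{Powell} show that some hypothesis is needed, and the \L{}ojasiewicz inequality gives convergence to a stationary point when the subproblems are nondegenerate \cite{XuYin,Uschmajew}. We ask whether the limit can be a \emph{strict saddle}, that is, a stationary point at which the Hessian has a negative eigenvalue.

\subsection{Saddle avoidance for damped methods}

Gradient descent with a small stepsize converges to a strict saddle only from a null set of starting points \cite{Lee16,PP}. The proof has two parts. The center-stable manifold theorem confines the trapped points near the saddle to a null set. Invertibility of the Jacobian then shows that the preimages of this set are null. The same plan covers block gradient steps with a small stepsize \cite{Lee19,SSS}, and the update \eqref{eq:update} with a sufficiently large shift \cite{SSS,LZT}. For $s=0$, Li, Zhu and Tang \cite{LZT} treat two strongly convex blocks under a full-rank condition on the mixed second derivative.

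Mu\c{s}at and Boumal \cite{MB25} isolate what the second part needs, namely the \emph{Luzin $N^{-1}$ property} that preimages of null sets are null. For a $C^1$ map this is equivalent to invertibility of the Jacobian almost everywhere \cite{Ponomarev}. They also extend the first part to iteration maps that vary with time \cite{MB26}.

\subsection{Block minimization as gradient projection}\label{sec:tgp}

In the transformed gradient projection framework of Ding, Li and Zhang \cite{DLZ}, the search direction is a scaled gradient plus a freely chosen normal vector, and a projection restores feasibility. They observe that the shift of the power method is such a normal vector, and they prove convergence to first-order stationary points.

Their observation applies block by block. Suppose that each $\M_i$ is a unit sphere and that $f$ is affine in each block. With $\mathcal P(y)=y/\|y\|$, the update \eqref{eq:update} becomes
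\begin{equation}\label{eq:tgp}
x_i\leftarrow \mathcal P\big(x_i-[\nabla_if(x)+(1-s)x_i]\big)=\mathcal P\big(sx_i-\nabla_i f(x)\big).
\end{equation}
The damped and exact methods thus differ only in a normal vector, which cancels the current block when $s=0$. Two facts can be phrased in these terms. First, the normal vector enters the linearized update only through a positive scaling, so a strict saddle stays unstable down to $s=0$. Second, a displacement along the normal ray does not change the projection. At $s=0$ we may therefore postpone all projections and study a polynomial map of the ambient space.

\subsection{Limitations of the existing analysis}

Three difficulties arise at $s=0$.
(i) The new block does not depend on the old one. Hence a sweep maps its whole domain into a null set, and the Luzin $N^{-1}$ property fails.
(ii) Deleting the redundant block does not repair this in general, because further rank can be lost when the blocks have unequal sizes or their coupling is sparse or of low rank.
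(iii) The collapse can really send an open set onto a strict saddle, as we show in Section~\ref{sec:examples}.
This leads to the following question.
\begin{quote}
\emph{Does exact block coordinate minimization avoid strict saddles, with no damping and no rank condition on the coupling between the blocks?}
\end{quote}

\subsection{Contributions}

We answer the question affirmatively for analytic costs with regular subproblems. To our knowledge, the following results are new.
\begin{itemize}
\item \emph{A substitute for invertibility}: The generic rank of the iteration eventually stops decreasing. Afterwards, a typical trajectory can be perturbed in every direction that survives a fixed number of recent sweeps (Lemma~\ref{lem:image}). Near a strict saddle, one of these directions is unstable.
\item \emph{Second-order convergence}: For every $d$, every $s\ge0$ and almost every start, BCM does not converge to a strict saddle (Theorem~\ref{thm:main} and Corollary~\ref{cor:regular}).
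\item \emph{Important special cases}: We obtain second-order convergence of ridge-regularized ALS and of HOPM for all data, exact recovery by randomly initialized ALS in matrix sensing, and global optimality of the reshuffled Mixing method without a stepsize.
\item \emph{Necessity of the hypotheses}: Neither analyticity nor the regularity of the subproblems can simply be dropped.
\end{itemize}
All of these results are asymptotic, and we prove no iteration bounds. For the Mixing method with no stepsize and a \emph{cyclic} order, our result remains conditional on a weakened form of the nondegeneracy assumption of \cite{WCK}.

\subsection{Organization}

Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:frame} states the algorithm and the assumptions. Section~\ref{sec:prop} studies the update maps, and Section~\ref{sec:conv} proves the main theorem. Sections~\ref{sec:als} and~\ref{sec:sphere} treat least squares problems and products of spheres. Section~\ref{sec:examples} gives the counterexamples, and Section~\ref{sec:concl} concludes.

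\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_2$ for the spectral norm, and $\D F$ for the differential of a map $F$. Submanifolds are embedded and carry the induced metric. A point $x$ is \emph{stationary} if $\grad f(x)=0$, and \emph{second-order stationary} if also $\Hess f(x)\succeq0$. The Grassmann manifold $\mathbf{Gr}(r,n)$ is the set of orthogonal projectors of rank $r$ on $\R^n$.

\subsection{Null sets and analytic maps}

A subset of a manifold is \emph{null} if it has Lebesgue measure zero in every chart, and ``almost every'' refers to this notion. We use the following standard facts; see \cite{KP,LeeBook,BCR}.
\begin{itemize}
\item[(F1)] The zero set of a nonzero analytic function on a connected manifold is null. Applied to minors, this shows that an analytic map on a connected manifold attains its maximal rank almost everywhere. The same holds for a rational map on $\R^N$, even if its poles disconnect $\R^N$.
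\item[(F2)] Under a surjective smooth submersion, a Borel set is null if and only if its preimage is null.
\item[(F3)] An analytic map with finite fibers on a $p$-dimensional manifold has rank $p$ almost everywhere. If the target also has dimension $p$, then preimages of null sets are null. This follows from the constant rank theorem and (F1), applied on each connected component.
\item[(F4)] A semialgebraic map does not increase dimension. If its image has dimension at most $p$ and its fibers have dimension at most $p'$, then its domain has dimension at most $p+p'$.
\end{itemize}

\subsection{\L{}ojasiewicz gradient inequality}

\begin{lemma}[\cite{Loj}]\label{lem:loj}
Let $g$ be real analytic near $0\in\R^p$. There exist $\varsigma>0$ and $\theta\in[\frac12,1)$ such that $|g(z)-g(0)|^\theta\le\varsigma\|\nabla g(z)\|$ for all $z$ near $0$.
\end{lemma}

\section{BCM algorithmic framework and a summary of the results}\label{sec:frame}

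\subsection{BCM algorithmic framework}

A \emph{schedule} is a sequence $(\pi_t)_{t\ge0}$ of permutations of $\{1,\dots,d\}$, chosen independently of the starting point.

\begin{algorithm}[BCM]\label{alg}
Choose $x^0\in\M$, a shift $s\ge0$ and a schedule. For $t=0,1,\dots$, obtain $x^{t+1}$ from $x^t$ by applying \eqref{eq:update} for $i=\pi_t(1),\dots,\pi_t(d)$. If a subproblem has several minimizers, take any of them.
\end{algorithm}

We call a schedule \emph{recurrent} if for every $m$ there are arbitrarily large $t$ with
\begin{equation}\label{eq:recur}
(\pi_t,\dots,\pi_{t+m-1})=(\pi_0,\dots,\pi_{m-1}).
\end{equation}
Periodic schedules are recurrent, including the cyclic and the back-and-forth orders. Under \emph{random reshuffling} the $\pi_t$ are independent and uniform, and the schedule is recurrent almost surely by the second Borel--Cantelli lemma.

\begin{assumption}\label{as:1}
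For each $i$ there is an open set $\Omega_i\subseteq\M$ with the following properties. For $x\in\Omega_i$, the function $h_i(\cdot\,;x)$ has a unique minimizer $b_i(x)$, and its Riemannian Hessian at $b_i(x)$ is positive definite. The map $b_i$ is continuous on $\Omega_i$.
\end{assumption}

By the analytic implicit function theorem, the update map $T_i(x)=(b_i(x),x_{-i})$ is analytic on $\Omega_i$. We call the points of $\Omega=\bigcap_i\Omega_i$ \emph{regular}. For a word $w=(i_1,\dots,i_\ell)$, let $T_w=T_{i_\ell}\circ\dots\circ T_{i_1}$, and let $\Omega_w$ be the open set on which this composition is defined. A permutation is viewed as a word of length $d$.

\begin{assumption}\label{as:2}
For each word $w$ there is an integer $\rho(w)$ such that $\rank\D T_w(x)=\rho(w)$ for almost every $x\in\Omega_w$.
\end{assumption}

No lower bound on $\rho(w)$ is assumed. The set where the rank exceeds $\rho(w)$ is open and null, hence empty. Therefore
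\begin{equation}\label{eq:rankle}
\rank\D T_w(x)\le\rho(w)\qquad\text{for \emph{every} }x\in\Omega_w .
\end{equation}

For a given schedule, let $w_t$ be the concatenation of $\pi_0,\dots,\pi_{t-1}$, and put
\[
\Phi_t=T_{w_t},\qquad \mathcal D=\bigcap_{t\ge1}\Omega_{w_t}.
\]
Thus $x^t=\Phi_t(x^0)$ whenever $x^0\in\mathcal D$.

\subsection{Verifying Assumption~\ref{as:2}}

\begin{lemma}\label{lem:verify}
Under Assumption~\ref{as:1}, each of the following conditions implies Assumption~\ref{as:2}.
\begin{itemize}
\item[(i)] $\Omega_i=\M$ for all $i$.
\item[(ii)] There are an open set $\mathcal U\subseteq\R^N$, a surjective submersion $\psi:\mathcal U\to\M$ and an immersion $\iota:\M\to\R^{N'}$ such that, for every word $w$, the map $\iota\circ T_w\circ\psi$ on $\psi^{-1}(\Omega_w)$ is the restriction of a rational map.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i), $T_w$ is analytic on the connected manifold $\M$, so (F1) applies. In case (ii), the rank of $\iota\circ T_w\circ\psi$ at $y$ equals the rank of $T_w$ at $\psi(y)$. The former is constant almost everywhere by (F1), and so is the latter by (F2).
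\end{proof}

\subsection{A summary of the convergence results}

Table~\ref{tab} compares our results with the closest earlier guarantees known to us.

\begin{table}[ht]
\centering\small
\begin{tabular}{p{2.9cm}p{4.7cm}p{4.6cm}l}
\toprule
Method & Earlier guarantee & This paper (almost every start) & Result\\
\midrule
BCM with regular subproblems & Second order for large $s$ \cite{SSS,LZT}, or for $d=2$ with a rank condition \cite{LZT} & Second order for all $s\ge0$ and all $d$ & Cor.~\ref{cor:regular}\\[2pt]
Unregularized ALS & First order at regular limits \cite{XuYin,Uschmajew} & Second order at regular limits & Cor.~\ref{cor:als}\\[2pt]
ALS for matrix sensing & Recovery from a spectral start \cite{JNS}, or from a random start at rank one \cite{LS} & Recovery at every rank & Thm.~\ref{thm:sensing}\\[2pt]
HOPM & First order \cite{WangChu,Uschmajew} & Second order for every nonzero tensor & Thm.~\ref{thm:hopm}\\[2pt]
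Mixing method, generic cost & Global optimum for large $s$ \cite{WCK} & Global optimum for all $s>0$, and for $s=0$ with reshuffling & Thm.~\ref{thm:mixing}\\
\bottomrule
\end{tabular}
\caption{Convergence results for Algorithm~\ref{alg} and its special cases.}\label{tab}
\end{table}

\section{Properties of the block update maps}\label{sec:prop}

Assumption~\ref{as:1} is in force throughout this section and the next.

\subsection{Stabilization of the image}

\begin{lemma}\label{lem:image}
Let Assumption~\ref{as:2} hold and fix a schedule. There exist $m\ge1$ and a null set $\mathcal N\subseteq\M$ such that, for all $x\in\mathcal D\setminus\mathcal N$ and all $t$ satisfying \eqref{eq:recur},
\begin{equation}\label{eq:image}
\im \D\Phi_{t+m}(x)=\im\D\Phi_m(\Phi_t(x)).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_t=\rho(w_t)$, and let $\mathcal N$ be the union over $t$ of the null sets $\{x\in\Omega_{w_t}:\rank\D\Phi_t(x)\ne\rho_t\}$. We may assume that $\mathcal D\setminus\mathcal N$ is nonempty. The chain rule at one of its points gives $\rho_{t+1}\le\rho_t$ for all $t$. Hence there is an $m\ge1$ with $\rho_t=\rho_m$ for all $t\ge m$.

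Let $x\in\mathcal D\setminus\mathcal N$ and let $t$ satisfy \eqref{eq:recur}. Then $\Phi_{t+m}=\Phi_m\circ\Phi_t$ near $x$, so the left side of \eqref{eq:image} is contained in the right side. The left side has dimension $\rho_{t+m}=\rho_m$. The right side has dimension at most $\rho_m$ by \eqref{eq:rankle}. The two spaces therefore coincide.
\end{proof}

\begin{remark}
For the powers of a single matrix, this is the stabilization of ranges in Fitting's lemma. In the nonlinear case the point $\Phi_t(x)$ is not generic, since for $s=0$ it lies in a null set. The proof works because only the upper bound \eqref{eq:rankle} is needed at that point.
\end{remark}

\subsection{Linearization at a fixed point}\label{sec:lin}

A \emph{regular fixed point} is a point $\bar x\in\Omega$ with $T_i(\bar x)=\bar x$ for all $i$. It is stationary, because the shift term in \eqref{eq:update} has zero gradient at $y=x_i$. Near such a point we use a product of analytic charts that send $\bar x_i$ to $0$ and whose differentials at $\bar x_i$ are isometries. We keep the names $f$, $h_i$ and $T_i$ in these coordinates. The matrix $H=\nabla^2f(0)$ then represents $\Hess f(\bar x)$. Denote its blocks by $H_{ij}$, and put $Q(\xi)=\xi^\T H\xi$.

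\begin{lemma}\label{lem:lin}
Let $\bar x$ be a regular fixed point and let $G_\pi=\D T_\pi(0)$. There exist $c,K>0$ such that, for all permutations $\pi$ and all $\xi$,
\begin{equation}\label{eq:lin}
Q(G_\pi\xi)\le Q(\xi)-c\|G_\pi\xi-\xi\|^2,\qquad |Q(\xi)|\le K\|G_\pi\xi-\xi\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Up to terms of third order,
\[
h_i(\eta;\xi)=f(0)+\tfrac12Q(\eta,\xi_{-i})+\tfrac s2\|\eta-\xi_i\|^2 .
\]
By Assumption~\ref{as:1} there is $c>0$ with $H_{ii}+sI\succeq cI$ for all $i$. Differentiating the optimality condition shows that $\D T_i(0)$ changes only block $i$ of $\xi$, to which it adds
\begin{equation}\label{eq:delta}
\delta_i=-(H_{ii}+sI)^{-1}(H\xi)_i .
\end{equation}
The resulting change of $Q$ is
\[
2\delta_i^\T(H\xi)_i+\delta_i^\T H_{ii}\delta_i=-\delta_i^\T(H_{ii}+2sI)\delta_i\le-c\|\delta_i\|^2 .
\]
In a sweep each block changes once, so the successive increments are the blocks of $\delta=G_\pi\xi-\xi$. Summing gives the first inequality.

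Applying \eqref{eq:delta} at the intermediate vectors of the sweep gives
\[
(H\xi)_i=-(H_{ii}+sI)\delta_i-\sum_{j\text{ before }i}H_{ij}\delta_j .
\]
Thus $\|H\xi\|\le K_0\|\delta\|$ for a constant $K_0$. The second inequality follows from $Q(\xi)=(H\xi)^\T H^\dagger(H\xi)$, where $H^\dagger$ is the pseudoinverse.
\end{proof}

\begin{remark}
The first part of the proof is the classical energy identity for the Gauss--Seidel method \cite{Ostrowski}. In the setting of \eqref{eq:tgp} one has $H_{ii}+sI=(s-\langle\nabla_if(\bar x),\bar x_i\rangle)I$. So the normal part of the search direction acts in \eqref{eq:delta} as a scaling of the gradient, in the sense of \cite{DLZ}.
\end{remark}

\subsection{An expanding cone at a strict saddle}

The next lemma replaces the center-stable manifold theorem and treats all block orders at once. It uses the standard device of describing a cone by an indefinite quadratic form \cite{Lewowicz}.

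\begin{lemma}\label{lem:cone}
Let a regular fixed point $\bar x$ be a strict saddle. There exist $\gamma>0$, an open coordinate ball $B$ centered at $0$, and a quadratic form $q$ that takes a negative value, such that for all permutations $\pi$, all $z,z'\in B$ and all $\xi$,
\begin{align}
q(\D T_\pi(z)\xi)&\le(1+\gamma)\,q(\xi),\label{eq:cone1}\\
q(T_\pi(z)-T_\pi(z'))&\le(1+\gamma)\,q(z-z').\label{eq:cone2}
\end{align}
\end{lemma}

\begin{proof}
Put $\gamma=c/(2K)$. Choose $0<\epsilon<-\lambda_{\min}(H)$ with $\epsilon(1+2/\gamma)\le c/2$. Then $q(\xi)=Q(\xi)+\epsilon\|\xi\|^2$ takes a negative value. With $\delta=G_\pi\xi-\xi$, Young's inequality gives
\[
\|G_\pi\xi\|^2\le(1+\gamma/2)\|\xi\|^2+(1+2/\gamma)\|\delta\|^2 .
\]
Together with \eqref{eq:lin}, this yields
\[
q(G_\pi\xi)-(1+\gamma)q(\xi)\le\big(-c+\gamma K+\epsilon(1+2/\gamma)\big)\|\delta\|^2-\frac{\epsilon\gamma}2\|\xi\|^2\le-\frac{\epsilon\gamma}2\|\xi\|^2 .
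\]
Hence there is $\kappa>0$ such that $q(A\xi)\le(1+\gamma)q(\xi)$ for all $\xi$ whenever $\|A-G_\pi\|_2\le\kappa$ for some $\pi$. Take $B$ so small that every $T_\pi$ maps $B$ into the chart and satisfies $\|\D T_\pi-G_\pi\|_2\le\kappa$ on $B$. This gives \eqref{eq:cone1}. For \eqref{eq:cone2}, take $A=\int_0^1\D T_\pi(z'+\tau(z-z'))\,d\tau$.
\end{proof}

\section{Convergence of the BCM algorithm}\label{sec:conv}

\subsection{Convergence of the iterates}

The following lemma is of a known type \cite{AMA,XuYin}. We include a proof because we need it for manifolds and arbitrary schedules.

\begin{lemma}\label{lem:first}
If a sequence generated by Algorithm~\ref{alg} has a regular accumulation point $\bar x$, then $\bar x$ is a regular fixed point and $x^t\to\bar x$.
\end{lemma}

\begin{proof}
No update increases $f$. Hence the values of $f$, including those inside the sweeps, decrease to $f(\bar x)$. Choose a subsequence $x^{t_j}\to\bar x$ along which $\pi_{t_j}$ is a fixed permutation $\pi$, and let $i=\pi(1)$. By continuity, $T_i(x^{t_j})\to T_i(\bar x)$, so $f(T_i(\bar x))=f(\bar x)$. It follows that
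\[
h_i(b_i(\bar x);\bar x)\ge f(T_i(\bar x))=f(\bar x)=h_i(\bar x_i;\bar x),
\]
and uniqueness gives $T_i(\bar x)=\bar x$. Repeating this for $\pi(2),\dots,\pi(d)$ shows that $\bar x$ is a regular fixed point.

We now use the coordinates of Section~\ref{sec:lin}. For $z$ near $0$, the function $h_i(\cdot\,;z)$ is uniformly strongly convex on a small ball containing $z_i$ and $b_i(z)$. Its gradient equals $\nabla_if(z)$ at $z_i$ and vanishes at $b_i(z)$. Thus there are $\alpha,L>0$ with
\[
f(z)-f(T_i(z))\ge\alpha\|T_i(z)-z\|^2,\qquad\|\nabla_if(z)\|\le L\|T_i(z)-z\| .
\]
A sweep changes each block once, and $\nabla f$ is locally Lipschitz. So there are $\beta>0$ and a ball $B'$ around $0$ on which, for all $\pi$,
\[
f(z)-f(T_\pi(z))\ge\alpha\|T_\pi(z)-z\|^2,\qquad\|\nabla f(z)\|\le\beta\|T_\pi(z)-z\| .
\]
Shrink $B'$ so that Lemma~\ref{lem:loj} holds on it. Let $e_t=f(x^t)-f(\bar x)\ge0$. If $x^t\in B'$ and $e_t>0$, concavity gives
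\[
e_t^{1-\theta}-e_{t+1}^{1-\theta}\ge(1-\theta)\frac{e_t-e_{t+1}}{e_t^\theta}\ge\frac{(1-\theta)\alpha}{\varsigma\beta}\|x^{t+1}-x^t\| .
\]
If $x^t\in B'$ and $e_t=0$, then $x^{t+1}=x^t$. Consequently, as long as the iterates stay in $B'$, their path length from time $t_j$ on is at most a constant times $e_{t_j}^{1-\theta}$. For large $j$ they cannot leave $B'$. The path then has finite length, and so it converges to $\bar x$.
\end{proof}

\subsection{Second-order convergence}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:1} and~\ref{as:2} hold, and fix a recurrent schedule. For almost every $x^0\in\mathcal D$, if the sequence generated by Algorithm~\ref{alg} has a regular accumulation point, then it converges to that point, and the point is second-order stationary.
\end{theorem}

\begin{proof}
Let $\mathcal S$ be the set of regular fixed points that are strict saddles. By Lemma~\ref{lem:first}, it suffices to show that the points of $\mathcal D$ whose iterates converge to a point of $\mathcal S$ form a null set. The balls of Lemma~\ref{lem:cone} cover $\mathcal S$, and as in \cite{PP} we pass to a countable subcover. Let $m$ and $\mathcal N$ be as in Lemma~\ref{lem:image}. It remains to prove that, for each such ball $B$ and each $t_0$, the measurable set
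\[
\mathcal E=\{x\in\mathcal D\setminus\mathcal N:\ \Phi_t(x)\in B\text{ for all }t\ge t_0\}
\]
is null. We use the coordinates, the form $q$ and the constant $\gamma$ that belong to $B$.

We first note that
\begin{equation}\label{eq:pairs}
q(\Phi_t(y)-\Phi_t(x))\ge0\qquad\text{for all }x,y\in\mathcal E\text{ and }t\ge t_0 .
\end{equation}
Indeed, if this quantity were negative at some time, it would tend to $-\infty$ by \eqref{eq:cone2}. This is impossible because $B$ is bounded.

Suppose that $\mathcal E$ is not null, and let $x\in\mathcal E$ be a Lebesgue density point of $\mathcal E$ in some chart. By recurrence, choose $t\ge t_0$ satisfying \eqref{eq:recur}. Choose $u$ with $q(u)<0$, and put
\[
v=\D\Phi_m(\Phi_t(x))\,u .
\]
The matrix $\D\Phi_m(\Phi_t(x))$ is a product of $m$ Jacobians of sweeps, evaluated at the points $\Phi_t(x),\dots,\Phi_{t+m-1}(x)$ of $B$. By \eqref{eq:cone1},
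\[
q(v)\le(1+\gamma)^mq(u)<0 .
\]
Lemma~\ref{lem:image} now gives a vector $\zeta\ne0$ with $\D\Phi_{t+m}(x)\zeta=v$. Since $\Phi_{t+m}$ is differentiable at $x$, there exist $\kappa,\tau_0>0$ such that
\[
q\big(\Phi_{t+m}(x+\tau\zeta')-\Phi_{t+m}(x)\big)<0\qquad\text{for }\|\zeta'-\zeta\|<\kappa,\ 0<\tau<\tau_0 .
\]
By \eqref{eq:pairs}, none of these points $x+\tau\zeta'$ belongs to $\mathcal E$. But they fill a fixed positive fraction of every small ball centered at $x$. This contradicts the choice of $x$ as a density point.
\end{proof}

Combining Theorem~\ref{thm:main} with Lemma~\ref{lem:verify}(i) answers the question of the introduction.

\begin{corollary}\label{cor:regular}
Suppose that Assumption~\ref{as:1} holds with $\Omega_i=\M$ for all $i$, and fix a recurrent schedule. For almost every $x^0\in\M$, the iterates either have no accumulation point in $\M$ or converge to a second-order stationary point.

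In particular, let $f$ be analytic on $\R^{n_1}\times\dots\times\R^{n_d}$, with bounded sublevel sets and $\nabla_{ii}^2f\succ0$ everywhere for all $i$. Then, for every $s\ge0$, Algorithm~\ref{alg} converges to a second-order stationary point from almost every start.
\end{corollary}

\begin{proof}
Only the second statement needs comment. Each subproblem is strictly convex and has a minimizer, which is its only critical point. The implicit function theorem gives the continuity of $b_i$. The iterates stay in a compact sublevel set.
\end{proof}

\begin{remark}
For random reshuffling, Fubini's theorem shows that these conclusions hold with probability one for almost every start. Compared with \cite{SSS,LZT}, Corollary~\ref{cor:regular} needs no lower bound on $s$, no restriction on $d$ and no condition on the mixed derivatives. In exchange it needs analyticity, and Example~\ref{ex:smooth} shows that smoothness is not enough.
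\end{remark}

\section{BCM algorithms for least squares problems}\label{sec:als}

In this section $s=0$.

\subsection{Alternating least squares}

Let $\mathcal F$ be a vector-valued map that is affine in each of $d$ Euclidean blocks, and let
\begin{equation}\label{eq:als}
f(x)=\tfrac12\|\mathcal F(x)\|^2+\tfrac\mu2\|x\|^2,\qquad\mu\ge0 .
\end{equation}
This includes matrix factorization and the CP, Tucker and tensor train models, with complete or missing data. Algorithm~\ref{alg} is then ALS. Let $\Omega_i$ be the set where the normal equations for block $i$ are nonsingular.

\begin{corollary}\label{cor:als}
Fix a recurrent schedule. The following hold for almost every start.
\begin{itemize}
\item[(i)] If $\mu>0$, then ALS converges to a second-order stationary point of \eqref{eq:als}.
\item[(ii)] If $\mu=0$, then any regular accumulation point is the limit of the iterates and is second-order stationary.
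\end{itemize}
\end{corollary}

\begin{proof}
Part (i) is a case of Corollary~\ref{cor:regular}. For (ii), Assumption~\ref{as:1} is clear. By Cramer's rule and induction, each $T_w$ is rational and each $\Omega_w$ is the complement of the zero set of a polynomial. So Lemma~\ref{lem:verify}(ii) applies, with $\psi$ and $\iota$ the identity. If there is no regular fixed point, the claim is vacuous by Lemma~\ref{lem:first}. Otherwise every $\Omega_w$ is nonempty, so $\mathcal D$ has full measure and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Exact recovery in matrix sensing}

In matrix sensing, we can prove that the accumulation points are regular. Let $X^\natural\in\R^{n_1\times n_2}$ have rank $r$, where $1\le r<\min(n_1,n_2)$. Let $\A(X)=(\langle A_l,X\rangle)_{l=1}^M$ and $\phi(X)=\frac12\|\A(X-X^\natural)\|^2$. For $U\in\R^{n_1\times r}$ and $V\in\R^{n_2\times r}$, ALS is
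\begin{equation}\label{eq:sensing}
U^{t+1}=\argmin_U\phi\big(U(V^t)^\T\big),\qquad V^{t+1}=\argmin_V\phi\big(U^{t+1}V^\T\big).
\end{equation}
We use the restricted isometry property
\begin{equation}\label{eq:rip}
(1-\delta)\|X\|^2\le\|\A(X)\|^2\le(1+\delta)\|X\|^2\qquad\text{whenever }\rank X\le2r .
\end{equation}

\begin{theorem}\label{thm:sensing}
Fix $X^\natural$. For almost every $\A$ that satisfies \eqref{eq:rip} with some $\delta<1/3$, and for almost every $(U^0,V^0)$, the iteration \eqref{eq:sensing} is uniquely defined and $U^t(V^t)^\T\to X^\natural$.
\end{theorem}

\begin{proof}
\emph{Step 1: a compact formulation.} On $\M=\mathbf{Gr}(r,n_1)\times\mathbf{Gr}(r,n_2)$, define
\[
f(P_1,P_2)=\min\{\phi(X):X=P_1XP_2\}.
\]
By \eqref{eq:rip}, the minimizer $X(P_1,P_2)$ is unique and analytic, so $f$ is analytic. Let $Y=Y(P_2)$ be the unique minimizer of $\phi$ on $\{X:X=XP_2\}$. Then
\[
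f(P_1,P_2)-\phi(Y)=\tfrac12\|\A(X(P_1,P_2)-Y)\|^2\ge\tfrac{1-\delta}2\|(I-P_1)Y\|^2,
\]
and the left side vanishes if $P_1Y=Y$. Let $\Omega_1$ be the set where $\rank Y=r$, and let $b_1$ be the projector onto the column space of $Y$. On $\Omega_1$ we have $\|(I-P_1)Y\|^2\ge\frac12\sigma_r(Y)^2\|P_1-b_1\|^2$, where $\sigma_r$ is the $r$th singular value. Hence $b_1$ is the unique block minimizer and is nondegenerate. The second block is symmetric, so Assumption~\ref{as:1} holds.

Let $\psi$ send a pair of full-rank factors $(U,V)$ to the projectors onto their column spaces. This is a rational surjective submersion, and it carries \eqref{eq:sensing} to Algorithm~\ref{alg} for $f$ as long as the factors have full rank. The updates \eqref{eq:sensing} are rational, so Lemma~\ref{lem:verify}(ii) gives Assumption~\ref{as:2}. Each set $\psi^{-1}(\Omega_w)$ is Zariski open and contains the factorizations of $X^\natural$. Hence $\mathcal D$ has full measure.

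\emph{Step 2: accumulation points are regular.} Each half-step of \eqref{eq:sensing} decreases $\phi$ by at least $\frac{1-\delta}2$ times the squared norm of the change in $UV^\T$. These changes therefore tend to zero. Also $U^t(V^t)^\T=X(P_1^t,P_2^t)$ for $t\ge1$. Let $(P_1,P_2)$ be an accumulation point, and put
\[
X=X(P_1,P_2),\qquad E=X-X^\natural,\qquad N=\nabla\phi(X)=\sum_l\langle A_l,E\rangle A_l .
\]
Passing to the limit in the two normal equations gives
\begin{equation}\label{eq:normal}
P_1N=0,\qquad NP_2=0 .
\end{equation}
Thus $X=Y(P_2)$, and likewise for the second block. So the point is regular if $\rank X=r$.

Let $p=r(n_1+n_2-r)$. The triples $(P_1,P_2,X)$ with $X=P_1XP_2$ and $\rank X<r$ form a semialgebraic set of dimension $p-1$. Fix such a triple, and consider the operators $\A$ with $a_l=\langle A_l,E\rangle\ne0$ for some $l$. Since $E\neq0$, they include all operators satisfying \eqref{eq:rip}. The derivative of $N$ with respect to $A_l$ is $Z\mapsto a_lZ+\langle Z,E\rangle A_l$. Its eigenvalues are $a_l$ and $2a_l$, so $\A\mapsto N$ is a submersion. The equations \eqref{eq:normal} place $N$ in a subspace of codimension $p$, so they hold on a set of such operators of codimension at least $p$. By (F4), the union of these sets over all the triples is null. We exclude this null set of operators.

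Now $\M$ is compact and every accumulation point is regular. By Theorem~\ref{thm:main} and (F2), for almost every start $(P_1^t,P_2^t)$ converges to a second-order stationary point of $f$, and $U^t(V^t)^\T\to X$ with $\rank X=r$.

\emph{Step 3: the limit is $X^\natural$.} We follow the argument of Ha, Liu and Barber \cite{HLB}. If $N=0$, then $\|\A(E)\|^2=\langle N,E\rangle=0$, and so $E=0$. Otherwise, choose unit vectors $u,v$ with $P_1u=0$, $P_2v=0$ and $u^\T Nv=-\|N\|_2$. Let $(\sigma_r,u_r,v_r)$ be the $r$th singular triple of $X$. Along the rank-$r$ curve
\[
X(\tau)=X+\sigma_r\big[(u_r+\tau u)(v_r+\tau v)^\T-u_rv_r^\T\big],
\]
equations \eqref{eq:rip} and \eqref{eq:normal} give
\[
\phi(X(\tau))\le\phi(X)+\tau^2\sigma_r\big[(1+\delta)\sigma_r-\|N\|_2\big]+O(|\tau|^3).
\]
On the other hand, $\phi(X(\tau))$ is at least the value of $f$ at the column and row spaces of $X(\tau)$. By second-order stationarity, that value is at least $\phi(X)-O(|\tau|^3)$. Hence $\|N\|_2\le(1+\delta)\sigma_r$.

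By \eqref{eq:normal} and the Eckart--Young theorem, $X$ is then a best rank-$r$ approximation of $X-N/(1+\delta)$. Comparing it with $X^\natural$ gives $2\langle N,E\rangle\le(1+\delta)\|E\|^2$. Since $\langle N,E\rangle=\|\A(E)\|^2\ge(1-\delta)\|E\|^2$ and $\delta<1/3$, we conclude that $E=0$.
\end{proof}

\begin{remark}
Suppose that the $A_l$ have independent $N(0,1/M)$ entries. There are absolute constants $c_0,c_1,c_2>0$ such that \eqref{eq:rip} holds with $\delta=1/4$, with probability at least $1-c_1e^{-c_2M}$, whenever $M\ge c_0r(n_1+n_2)$ \cite{CP}. With the same probability, ALS from an independent Gaussian start recovers $X^\natural$, whatever its rank and condition number. The analysis in \cite{JNS} uses a spectral start, and the analysis of a random start in \cite{LS} concerns $r=1$. Unlike Theorem~\ref{thm:sensing}, both give iteration bounds.
\end{remark}

\section{BCM algorithms on products of spheres}\label{sec:sphere}

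Let each $\M_i$ be a unit sphere of positive dimension, and let $f$ be affine in each block. Then BCM is the projection method \eqref{eq:tgp}. Assumption~\ref{as:1} holds with
\[
\Omega_i=\{x:\ sx_i-\nabla_if(x)\ne0\},
\]
since the Hessian of the subproblem at its minimizer is $\|sx_i-\nabla_if(x)\|\,I$.

\subsection{The higher-order power method}

Let $\mathcal B\in\R^{n_1\times\dots\times n_d}$ with all $n_i\ge2$, and let $a(x)=\langle\mathcal B,x_1\otimes\dots\otimes x_d\rangle$. Maximizing $a$ on $\M$ is equivalent to finding a best rank-one approximation of $\mathcal B$. HOPM \cite{DDV} is \eqref{eq:tgp} with $f=-a$ and $s=0$.

\begin{theorem}\label{thm:hopm}
Fix a recurrent schedule. For every $\mathcal B\ne0$ and almost every $x^0$, HOPM is uniquely defined and converges to a second-order stationary point of $-a$. For almost every $\mathcal B$, all such points are strict local maximizers of $a$.
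\end{theorem}

\begin{proof}
By (F1), $a(x^0)\ne0$ for almost every $x^0$. We have $\|\nabla_ia(x)\|\ge|a(x)|$ on $\M$, and $a(T_i(x))=\|\nabla_ia(x)\|$ on $\Omega_i$. So after the first update all iterates lie in the compact set $\{a\ge|a(x^0)|\}\subseteq\Omega$. Hence $x^0\in\mathcal D$, and there is a regular accumulation point.

To verify Assumption~\ref{as:2}, we postpone the projections as announced in Section~\ref{sec:tgp}. Let $\mathcal U=\prod_i(\R^{n_i}\setminus\{0\})$, and let $\psi:\mathcal U\to\M$ project each block onto its sphere. Let $R_i$ be the polynomial map that replaces $y_i$ by $\nabla_ia(y)$, and define $R_w$ by composition. By multilinearity, $\nabla_ia(y)$ is a positive multiple of $\nabla_ia(\psi(y))$. Therefore
\[
T_w\circ\psi=\psi\circ R_w\qquad\text{on }\psi^{-1}(\Omega_w).
\]
The map $\iota(x)=(x_ix_i^\T)_{i=1}^d$ is an immersion, and $\iota(\psi(y))=(y_iy_i^\T/\|y_i\|^2)_{i=1}^d$ is rational. So Lemma~\ref{lem:verify}(ii) applies, and Theorem~\ref{thm:main} gives the first claim.

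For fixed $x$, the linear map $\mathcal B\mapsto\grad a(x)$ is onto the tangent space. Indeed, a tangent vector $\xi$ is the image of $\sum_ix_1\otimes\dots\otimes\xi_i\otimes\dots\otimes x_d$. By the parametric transversality theorem \cite{LeeBook}, for almost every $\mathcal B$ all stationary points have an invertible Hessian. This gives the second claim.
\end{proof}

\begin{remark}
Convergence of HOPM to a stationary point is due to Wang and Chu \cite{WangChu} for generic tensors, and to Uschmajew \cite{Uschmajew} for all tensors. The generic nondegeneracy used in the last paragraph appears in \cite{HuLi}. What Theorem~\ref{thm:hopm} adds is the exclusion of strict saddles, with no assumption on the tensor.
\end{remark}

\subsection{The Mixing method}

Let $d\ge2$, and let $C\in\R^{d\times d}$ be symmetric with zero diagonal. Let $V\in\R^{d\times k}$ have unit rows $v_1,\dots,v_d$, and put
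\[
f(V)=\tfrac12\langle C,VV^\T\rangle,\qquad g_i=\nabla_if(V)=\sum_jC_{ij}v_j .
\]
This is the factorized form of the semidefinite program
\begin{equation}\label{eq:sdp}
\min\{\langle C,X\rangle:\ X\succeq0,\ X_{ii}=1\text{ for all }i\}.
\end{equation}
The Mixing method of Wang, Chang and Kolter \cite{WCK} is \eqref{eq:tgp} with $s=0$, and their variant with a stepsize is \eqref{eq:tgp} with stepsize $1/s$. They prove almost sure global optimality for generic $C$ when $s>\max_i\sum_j|C_{ij}|$.

We use the following theorem of Boumal, Voroninski and Bandeira \cite{BVB}. If $k(k+1)/2>d$, then for almost every $C$, every second-order stationary point $V$ gives a solution $VV^\T$ of \eqref{eq:sdp}. The diagonal of $C$ only adds a constant to the cost, so the theorem also holds for almost every $C$ with zero diagonal. We call such a $V$ \emph{optimal}.

\begin{theorem}\label{thm:mixing}
Fix $s\ge0$ and $k$ with $k(k+1)/2>d$. The following hold for almost every $C$.
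\begin{itemize}
\item[(i)] If $s>0$ and the schedule is recurrent, then for almost every $V^0$ the iterates converge to an optimal point.
\item[(ii)] If $s=0$ and the blocks are randomly reshuffled, then for almost every $V^0$ the iterates converge to an optimal point with probability one.
\item[(iii)] If $s=0$ and the schedule is recurrent, then for almost every $V^0$ either the iterates converge to an optimal point, or the smallest of the $d$ norms $\|g_i\|$ used in sweep $t$ tends to zero as $t\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $C_{ij}\ne0$ for $i\ne j$. Since $k\ge2$, each $\Omega_i$ then has full measure.

\emph{Step 1: Assumption~\ref{as:2} holds and each $\Omega_w$ has full measure.} A ray meets a sphere in at most two points. If $s>0$, this shows that $T_i$ has finite fibers, and both claims follow from (F3).

Let $s=0$. Then $T_i$ and $\Omega_i$ depend only on $V_{-i}$, and $T_i\circ T_i=T_i$. So we may assume that consecutive letters of $w$ differ. For $j\ne i$, consider the map $V_{-i}\mapsto(T_i(V))_{-j}$ between products of $d-1$ spheres. Its value determines the rows of $V$ other than $v_i$ and $v_j$, as well as the direction of $g_i$. Since $C_{ij}\ne0$, this confines $v_j$ to a ray. Hence this map has finite fibers, and so does $V_{-i}\mapsto T_i(V)$. Composing these maps along $w$ and applying (F3), we find that $\Omega_w$ has full measure and that $\rank\D T_w=(d-1)(k-1)$ almost everywhere.

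\emph{Step 2: for almost every $C$, every stationary point is regular.} At a stationary point, $X=VV^\T$ satisfies $SX=0$ for a symmetric matrix $S$ with off-diagonal part $C$. The point lies outside $\Omega_i$ exactly when $S_{ii}=-s$.

The positive semidefinite matrices of rank $p$ with unit diagonal form a manifold of dimension $dp-p(p-1)/2-d$. For each such $X$, the symmetric solutions of $SX=0$ form a vector space of dimension $(d-p)(d-p+1)/2$. These two dimensions add up to $d(d-1)/2$, which is the dimension of the space of matrices $C$. If the $i$th coordinate vector lies in the range of $X$, then row $i$ of $S$ vanishes, which we have excluded. Otherwise $S\mapsto S_{ii}$ is a nonzero linear functional on that vector space, and the condition $S_{ii}=-s$ lowers the dimension by one. By (F4), the matrices $C$ that admit an irregular stationary point form a null set.

\emph{Step 3: a stationary accumulation point exists.} By Steps 1 and 2, Theorem~\ref{thm:main} and the theorem of \cite{BVB}, this is all that remains to be shown. Write an update as $sv_i-g_i=\lambda v_i^+$, where $\lambda=\|sv_i-g_i\|$. It decreases $f$ by
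\[
\langle g_i,v_i-v_i^+\rangle=\tfrac12(s+\lambda)\|v_i^+-v_i\|^2 .
\]
In case (i), and in case (iii) when the second alternative fails, there are infinitely many sweeps in which all the numbers $s+\lambda$ exceed a fixed positive constant. The displacements in these sweeps tend to zero. At any accumulation point of these sweeps each $g_i$ is therefore parallel to $v_i$, so the point is stationary.

In case (ii), let $\eta_i(V)=\langle g_i,v_i\rangle+\|g_i\|\ge0$. The first block of a sweep is uniform and independent of the past. So the conditional expectation of $f(V^t)-f(V^{t+1})$ is at least $\frac1d\sum_i\eta_i(V^t)$. Since $f$ is bounded, $\sum_t\sum_i\eta_i(V^t)<\infty$ almost surely. Every accumulation point then satisfies $g_i=-\|g_i\|v_i$ for all $i$, and is stationary.
\end{proof}

\section{Examples}\label{sec:examples}

In both examples there are two scalar blocks, $s=0$, and $x$ is updated before $y$.

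\begin{example}[Smoothness is not enough]\label{ex:smooth}
This construction is modeled on an example for gradient descent in \cite{MB25}. Let $\chi\in C^\infty(\R^2)$ equal $1$ on the unit disc and $0$ outside the disc of radius $2$. Put
\[
f(x,y)=\tfrac12(x^2+y^2)-2xy\,\chi(x,y)+K(x^2+y^2)^2 .
\]
The last term contributes at least $4K(x^2+y^2)$ to each of $f_{xx}$ and $f_{yy}$. The middle term contributes nothing to them on the unit disc, and a bounded amount elsewhere. So for large $K$ we have $f_{xx},f_{yy}\ge1$ everywhere, and $f$ has bounded sublevel sets.

If $|y^0|>2$, then $f(\cdot,y^0)$ is even, so $x^1=0$. Since $f(0,\cdot)$ is even, $y^1=0$. The iterates then stay at the origin, where the Hessian has eigenvalues $3$ and $-1$. Thus Corollary~\ref{cor:regular} fails for $C^\infty$ costs.
\end{example}

\begin{example}[Assumption~\ref{as:2} cannot be dropped]\label{ex:poly}
Consider the polynomial
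\[
f(x,y)=y^2+x^2\big(3x^2+(6y-4)x+y^4-6y\big).
\]
It is strongly convex in $y$. It has bounded sublevel sets, as one sees from $6x^3y\ge-x^4-9x^2y^2$. For $|y|\ge3$, the quadratic in parentheses has discriminant $36y^2+24y+16-12y^4<0$, so $x=0$ is the unique minimizer of $f(\cdot,y)$. Moreover,
\[
f(0,y)=y^2,\qquad f(x,0)=3x^4-4x^3,\qquad f(1,y)=y^4+y^2-1 .
\]
Every start with $|y^0|\ge3$ therefore follows the path
\[
(x^0,y^0)\to(0,y^0)\to(0,0)\to(1,0)
\]
and stays at $(1,0)$. Each subproblem on this path has a unique nondegenerate minimizer. Nevertheless,
\[
\nabla^2f(1,0)=\begin{pmatrix}12&6\\6&2\end{pmatrix}
\]
has determinant $-12$, so the limit is a regular strict saddle. The minimizer in $x$ jumps between two branches as $y$ varies. The sweep has rank $0$ for $|y|>3$ and rank $1$ near the saddle, which violates Assumption~\ref{as:2}.
\end{example}

\section{Conclusions}\label{sec:concl}

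We have shown that exact block coordinate minimization avoids strict saddles of analytic costs with regular subproblems, although its Jacobian is singular everywhere. The usual invertibility hypothesis can be replaced by the requirement that each composition of updates has a single generic rank. This requirement is automatic for globally analytic updates and for rational ones. For HOPM it follows from multilinearity. Several questions remain open.
\begin{itemize}
\item \emph{Singular subproblems}: We have not excluded irregular accumulation points for unregularized tensor ALS, nor the second alternative in Theorem~\ref{thm:mixing}(iii).
\item \emph{Other projections}: Updates given by polar or eigenvalue decompositions, such as the higher-order orthogonal iteration, have several algebraic branches. Theorem~\ref{thm:main} applies to them once Assumption~\ref{as:2} is verified.
\item \emph{Iteration bounds}: Our argument does not estimate the time spent near a saddle. Such estimates would be of particular interest for matrix sensing with $r\ge2$.
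\end{itemize}

\end{document}
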